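# Overconvergent $F$-isocrystals and algebraic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V$ be the ring of integers of a finite extension $K$ of $\mathbb Q_p$, with residue field $k$. We prove that the algebraization theorem of Christol and Mebkhout does not extend beyond curves. On the projective plane minus its rational lines, we construct an overconvergent $F$-isocrystal which, together with its endomorphisms, comes from no algebraic connection. This holds for every lifting and after every dominant base change. We also construct overconvergent $F$-isocrystals of rank two on open subsets of an affine space whose connection matrix is rational in no basis.

**Contents**

Introduction

Notations

1. Algebraic models of overconvergent isocrystals
2. The plane minus its rational lines
3. Overconvergent $F$-isocrystals of rank two

## Introduction

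Let $Y$ be a smooth variety over a finite field $k$ of characteristic $p$. The smooth coefficients of $p$-adic cohomology on $Y$ are the overconvergent $F$-isocrystals. Caro [Ca1] identified them with a category of arithmetic $\mathcal D$-modules, and proved that overcoherent $F$-complexes are built from them by dévissage. Caro and Tsuzuki [CT] then obtained stability under the six operations. The resulting theory behaves like that of algebraic holonomic $\mathcal D$-modules in characteristic zero.

One may ask whether its objects actually come from characteristic zero. Locally, an overconvergent isocrystal is an integrable system of linear differential equations with $p$-adic analytic coefficients. Can these coefficients be made algebraic by a change of basis?

Two positive results are known.

- On curves the answer is yes, by the algebraization theorem of Christol and Mebkhout [CM]. Caro [Ca2] used this theorem to study holonomicity on curves.
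- In any dimension, suppose that $Y$ lifts together with a normal crossings compactification. Chiarellotto and Le Stum [CL] showed that unipotent isocrystals on $Y$ are then equivalent to unipotent algebraic connections on the generic fibre.

We show that neither result extends to arbitrary smooth varieties. In the statements, a *model* is a smooth affine lifting, and finite extensions of the coefficient field are always allowed.

**Theorem A** (2.3.1). *Let $q\ge7$ be a prime power and $Y$ the complement in $\mathbb P^2_{\mathbb F_q}$ of the rational lines. There is a unipotent overconvergent $F$-isocrystal $E$ on $Y$ with the following property. Let $U\to Y$ be any dominant morphism and $\mathbf U$ any model of $U$. Then $E|_U$, equipped with the endomorphisms of the isocrystal $E$, does not come from an algebraic connection on the generic fibre of $\mathbf U$.*

Thus no algebraization functor exists in dimension two, even for unipotent objects, and no change of lifting or alteration repairs this. When the lifting is prescribed, as it is for curves, the objects themselves need not be algebraic.

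**Theorem B** (3.4.2, 3.4.3). *After a suitable finite extension of $K$, the following hold.*

1. *For $p$ odd, there is an overconvergent $F$-isocrystal of rank two on $\mathbb A^2_k$ whose connection matrix is polynomial in no basis.*
2. *There is an absolute constant $d_0$ with the following property. For every $p$ and every $d\ge d_0$, some dense open subset of $\mathbb A^d_k$ carries an overconvergent $F$-isocrystal of rank two whose connection matrix is rational in no basis, even on a smaller open subset.*

The weakest form of the question is not settled here. We do not know whether every overconvergent $F$-isocrystal, taken without its endomorphisms, is algebraic on *some* lifting.

The first section gathers what we need on models. The second proves Theorem A. By Hodge theory, an algebraization would give two maps from the finite projective plane to a vector space of characteristic zero, both preserving collinearity. Such maps are degenerate (2.2.1). Almost all of $H^1(Y)$ would then come from two curves (2.2.2), which is impossible.

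This configuration of lines is a classical source of non-liftability (see [AZ]). Reading projective geometry from commutation relations goes back to Bogomolov (see [BT]). Van Dobben de Bruyn [DB] used maps to curves to obstruct the lifting of every variety dominating a given one. His obstruction concerns proper liftings, whereas all the varieties considered here do lift, being affine.

The third section proves Theorem B. We consider extensions whose class is a very general combination of abelian integrals. The classification of rank two connections by Corlette–Simpson and Loray–Pereira–Touzet [LPT] shows that an algebraization would produce a cyclic cover of maximal Albanese dimension (3.2.3). In characteristic zero, the relevant Albanese dimension is bounded for cyclic covers of rational varieties (3.3.2). This is in the spirit of de Franchis' theorem on double planes and of [KL]. In characteristic $p$ it is unbounded (3.4.1), a phenomenon of the same kind as Shioda's unirational Kummer surfaces [Sh].

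## Notations

Let $K$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal V$, uniformizer $\pi$ and residue field $k=\mathbb F_q$. We write $F$ for the $q$-power Frobenius, which acts $K$-linearly on rigid cohomology $H^i$. We fix an isomorphism $\overline K\simeq\mathbb C$.

A *model* is a smooth connected affine $\mathcal V$-scheme $\mathbf U$ whose special fibre $U$ is nonempty and geometrically irreducible. To *shrink* $\mathbf U$ is to replace it by an affine open subscheme meeting $U$. Every dense open subset of $\mathbf U_K$ contains the generic fibre of a shrinking. An *integral point* is a point with values in the ring of integers of $\overline K$. To *extend scalars* is to replace $K$ by a finite extension, and $\mathcal V,k,q,F$ accordingly.

A *connection* is a finite projective module with an integrable connection. We write $\mathbf 1$ for the trivial one, and $\operatorname{ad}M$ for the connection of trace zero endomorphisms of $M$.

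## 1. Algebraic models of overconvergent isocrystals

### 1.1 Definitions and recollections

**1.1.1.** Let $\mathbf U=\operatorname{Spec}A$ be a model and $A^\dagger$ the weak completion of $A$. The algebra $A^\dagger$ depends only on $U$ up to isomorphism, and morphisms of special fibres lift to weak completions [vP].

The overconvergent isocrystals on $U$ form a full subcategory of the connections over $A^\dagger_K$ [Be1, 2.5]. This subcategory is stable under extensions, and $\operatorname{Ext}^1(\mathbf 1,E)=H^1(U,E)$ is computed by the de Rham complex [CL].

For a connection $M$ on $\mathbf U_K$, put $M^\dagger=A_K^\dagger\otimes_{A_K}M$. This functor is exact and faithful. It preserves ranks and commutes with inverse images by morphisms of models.

**Definition 1.1.2.** An *algebraization on $\mathbf U$* of an overconvergent isocrystal $E$ on $U$ is a connection $M$ on $\mathbf U_K$ together with an isomorphism $M^\dagger\simeq E$. No regularity condition is imposed on $M$.

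**1.1.3.** We use the following standard facts about smooth geometrically connected $k$-varieties.

(a) Inverse image by a dominant morphism is injective on $H^1$.

(b) The map $\operatorname{dlog}:\mathcal O(U)^\times\otimes_{\mathbb Z}K\to H^1(U)$ is injective, and $F=q$ on its image.

(c) The eigenvalues of $F$ on $H^1(U)$ have absolute value $q^{1/2}$ or $q$. Only $q^{1/2}$ occurs if $U$ is projective.

(d) Let $C$ be an affine curve with smooth compactification $\overline C$ and rational points at infinity. Then $H^1(C)=H^1(\overline C)\oplus\operatorname{dlog}(\mathcal O(C)^\times\otimes K)$.

Fact (a) follows from purity and the trace along a multisection [Be2]. For (c), see [Ch]. Facts (b) and (d) follow by taking residues, on a de Jong alteration in the case of (b). For (d) one also uses that a divisor of degree zero on $\overline C$ has a principal multiple.

### 1.2 Construction of models

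**Lemma 1.2.1.** *Let $\mathbf U$ be a model and $f$ a dominant rational map from $\mathbf U_K$ to a smooth curve $D$. After shrinking $\mathbf U$, the map $f$ comes from a morphism of models $\mathbf U\to\mathbf C$ which is dominant on special fibres, with $\mathbf C_K$ open in $D$.*

*Proof.* Let $v$ be the discrete valuation of $K(\mathbf U)$ defined by $U$, and $w$ its restriction to $K(D)$. Both have uniformizer $\pi$. The residual extension of $v/w$ has transcendence degree at most $\dim U-1$. Hence some $g\in\mathcal O_w$ has residue transcendental over $k$.

Then $\mathcal O_w$ is a localization, at a prime of height one, of the integral closure of $\mathcal V[g]$ in $K(D)$. The special fibre of this integral closure is reduced at that prime, hence smooth there. A small affine neighbourhood is a model $\mathbf C$ with $\mathbf C_K\subset D$. The inclusion $\mathcal O(\mathbf C)\subset\mathcal O_v$ gives the morphism. ∎

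**Lemma 1.2.2.** *Let $\mathbf U$ be a model and $T\to\mathbf U_{\overline K}$ a morphism from an integral variety, generically finite onto its image. Suppose that the closure of the image contains an integral point. After extending scalars, there is a model $\mathbf T$ of a dense open subset of $T$ on which this morphism extends to a quasi-finite morphism $\mathbf T\to\mathbf U$.*

*Proof.* We may assume that $T$ and the morphism are defined over $K$. Normalize in $K(T)$ the closure of the image of $T$ in $\mathbf U$. The result is finite over $\mathbf U$, flat over $\mathcal V$, and has nonempty special fibre.

By Epp's theorem [Ep], after extending scalars and normalizing again, $\pi$ is a uniformizer at a generic point of the special fibre. Since $k$ is perfect, the scheme is smooth over $\mathcal V$ at that point. After an unramified extension, a small affine neighbourhood of such a point is the required model. ∎

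## 2. The plane minus its rational lines

### 2.1 Construction

**Notations 2.1.1.** Let $\mathcal L$ be the set of rational lines of $\mathbb P^2_k$ and $Y$ the complement of their union. Lifting the equations of the lines gives a model $\mathbf Y=\operatorname{Spec}A$. Put
$$H=\Big\{\sum_{\ell\in\mathcal L}c_\ell\,\ell\ :\ c_\ell\in K,\ \sum c_\ell=0\Big\}=\mathcal O(Y)^\times\otimes K .$$
For a rational point $P$, let $H_P\subset H$ be the subspace supported on the lines through $P$. It has dimension $q$.

The classes in $\operatorname{dlog}H_P$ come from an affine curve, by projection from $P$. Their cup products therefore vanish in $H^2(Y)$.

Let $R=\sum_P\bigwedge^2H_P\subset\bigwedge^2H$. Define a graded algebra
$$\Lambda=K\oplus H^\vee\oplus R^\vee$$
in degrees $0,1,2$, in which the product of $x,y\in H^\vee$ is the restriction of $x\wedge y$ to $R$. It is generated by $H^\vee$.

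**2.1.2.** We view a $1$-form $\omega$ with values in $H^\vee$ as a linear map $H\to\Omega^1$. Then $\omega\wedge\omega$ has values in $R^\vee$, and
$$(\omega\wedge\omega)(h\wedge h')=2\,\omega(h)\wedge\omega(h')\qquad(h,h'\in H_P).\tag{2.1.2.1}$$

Choose such an $\omega$ over $A^\dagger_K$, with $\omega(h)$ closed and of class $\operatorname{dlog}h$ for all $h$. By 2.1.1 there is $\eta\in\Omega^1\otimes R^\vee$ with $d\eta+\omega\wedge\omega=0$. Put
$$E=(A_K^\dagger\otimes_K\Lambda,\ d+\omega+\eta),$$
where $\omega+\eta$ acts by left multiplication. This connection is integrable and unipotent, so it is an overconvergent isocrystal. The algebra $\Lambda$ acts on $E$ by right multiplication.

**Lemma 2.1.3.** *For a suitable choice of $\eta$, the isocrystal $E$ has a Frobenius structure.*

*Proof.* Lift $F$ to $A^\dagger$, and choose $g_1\in A_K^\dagger\otimes H^\vee$ with $F^*\omega+dg_1=q\omega$. The change of basis $1+g_1$ transforms $F^*(\omega+\eta)$ into $q\omega+F^*\eta+\kappa$, where $\kappa$ has degree two and does not depend on $\eta$.

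The automorphism of $\Lambda$ which multiplies degree $j$ by $q^j$ identifies $E$ with the connection $d+q\omega+q^2\eta$. Both connections are integrable, so $F^*\eta+\kappa-q^2\eta$ is closed.

Adding a closed form $\zeta$ to $\eta$ changes the class of this form by $(F-q^2)[\zeta]$. By 1.1.3(c), we can make the class zero. A change of basis $1+g_2$, with $g_2$ of degree two, then gives $F^*E\simeq E$. ∎

We fix such an $\eta$.

### 2.2 Collinearity in characteristic zero

**Lemma 2.2.1.** *Let $\varphi$ be a map from $\mathcal L$ to a vector space over a field of characteristic zero. Suppose that $\varphi$ sends any three concurrent lines into an affine line. Then $\varphi(\mathcal L)$ is contained in the union of an affine line and a point.*

*Proof.* View $\mathcal L$ as the set of points of the dual projective plane, and put $\Sigma=\varphi(\mathcal L)$. Any two lines of the dual plane meet. Hence two distinct affine lines, each containing two points of $\Sigma$, meet in a point of $\Sigma$.

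Suppose that $\Sigma$ contains four points of which no three are collinear. By the above they are coplanar, so they form a projective frame of a plane. Successive joins and intersections produce all points with rational coordinates in this frame. This is impossible, since $\Sigma$ is finite.

If $\Sigma$ is not contained in a line, it contains a triangle $a,b,c$. Every other point of $\Sigma$ then lies on a side. Suppose that $b'\in(ab)$ and $c'\in(ac)$ are points of $\Sigma$ other than the vertices. Then no three of $b,c,b',c'$ are collinear, which we have excluded. So all the other points lie on a single side. ∎

**Proposition 2.2.2.** *Let $S$ be a smooth connected complex variety of positive dimension. Let $s:H\otimes_K\mathbb C\to H^1(S,\mathbb C)$ be a linear map such that $s(h)\cup s(h')=0$ whenever $h,h'$ lie in the same $H_P$.*

*Then there are a subspace $H'$ of codimension at most $4$, a dense open $S'\subset S$, and dominant morphisms $f_1,f_2$ from $S'$ to smooth affine curves $D_1,D_2$, such that*
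$$s(H')|_{S'}\subset f_1^*H^1(D_1)+f_2^*H^1(D_2).$$

*Proof.* We use Deligne's splitting of mixed Hodge structures [De], which is compatible with morphisms and tensor products. It reads
$$H^1(S,\mathbb C)=I^{1,0}\oplus I^{0,1}\oplus I^{1,1}.$$
Complex conjugation exchanges the first two summands and preserves the third.

Let $\varpi$ be the projection onto $I^{1,0}\oplus I^{1,1}$. This is the space of logarithmic $1$-forms on a normal crossings compactification, and these forms are closed. Likewise $\bigoplus_jI^{2,j}\subset H^2(S,\mathbb C)$ is the space of logarithmic $2$-forms. Projecting onto it shows that
$$\alpha\cup\beta=0\ \Longrightarrow\ \varpi\alpha\wedge\varpi\beta=0\ \text{ as a differential form.}$$

Fix $\ell_0\in\mathcal L$. The map $\varphi(\ell)=\varpi s(\ell-\ell_0)$ takes values in the $\mathbb C(S)$-vector space of rational $1$-forms, and satisfies the hypothesis of 2.2.1. So it takes at most one value outside some affine line $\Delta$.

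Let $H_1\subset H\otimes\mathbb C$ be defined by $\sum_{\varphi(\ell)\notin\Delta}c_\ell=0$. The forms in $\varpi s(H_1)$ lie in the direction of $\Delta$, so they are proportional over $\mathbb C(S)$. There are two cases.

- If $\dim_{\mathbb C}\varpi s(H_1)\le1$, replace $H_1$ by the kernel of $\varpi s|_{H_1}$ and choose $f_1$ arbitrarily.
- Otherwise we use the argument of Castelnuovo and de Franchis. The space $\varpi s(H_1)$ contains nonzero forms $w$ and $gw$ with $g$ nonconstant. Both are closed, so $dg\wedge w=0$. Every element of $\varpi s(H_1)$ is therefore a closed form $g'\,dg$, and $g'$ is algebraic over $\mathbb C(g)$. All these forms come from a curve $D_1$ whose function field is the algebraic closure of $\mathbb C(g)$ in $\mathbb C(S)$.

In both cases $H_1$ has codimension at most $2$, and $\varpi s(H_1)\subset f_1^*H^1(D_1)$ on a dense open subset. The right side is a mixed Hodge substructure. It therefore contains the $(1,0)$ and $(1,1)$ components of $s(h)$ for every $h\in H_1$.

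Apply the same argument to $h\mapsto\overline{s(\bar h)}$. We obtain $f_2$ and a subspace $H_2$ of codimension at most $2$ such that the $(0,1)$ component of $s(h)$ lies in $f_2^*H^1(D_2)$ for $h\in H_2$. Take $H'=H_1\cap H_2$. ∎

### 2.3 Non-algebraicity on every lifting

**Theorem 2.3.1.** *Suppose $q\ge7$. Let $\mathbf U$ be a model over a finite extension of $\mathcal V$, and $U\to Y$ a dominant morphism. There is no algebraization $M$ of $E|_U$ on $\mathbf U$ such that the right multiplications by $H^\vee$ come from endomorphisms of $M$.*

*Proof.* Suppose that $M$ exists. We extend scalars and shrink $\mathbf U$ freely. The set $\mathcal L$ and the points $P$ remain those of 2.1.1, so $\dim H_P\ge7$.

*(a) The classes $\operatorname{dlog}h$ lift together with their relations.* By faithfulness of $M\mapsto M^\dagger$, the algebra $\Lambda$ acts on $M$ on the right. Let $\mathfrak m$ be its maximal ideal. The connection $M/M\mathfrak m$ has rank one, and we may assume that its underlying module is free.

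A lift of a generator gives a surjection $\mathcal O(\mathbf U_K)\otimes\Lambda\to M$, which is bijective for reasons of rank. The connection is then $d+\theta_0+\theta_1+\theta_2$, where $\theta_j$ is an algebraic $1$-form with values in the degree $j$ part of $\Lambda$. Since $\theta_0$ is scalar, integrability gives
$$d\theta_1=0,\qquad d\theta_2+\theta_1\wedge\theta_1=0 .$$
By (2.1.2.1), the map $s:H\to H^1_{\rm dR}(\mathbf U_K)$ given by $s(h)=[\theta_1(h)]$ satisfies the hypothesis of 2.2.2.

The isomorphism $M^\dagger\simeq E|_U$ is left multiplication by a unit $g_0(1+g_1+g_2)$. Comparing terms of degree one gives $\theta_1=\omega+dg_1$. So the image of $s(h)$ in $H^1(U)$ is $\operatorname{dlog}h$.

*(b) Specialization.* Apply 2.2.2, and extend scalars so that $H'$, $f_1$ and $f_2$ are defined over $K$. By 1.2.1 we obtain dominant morphisms from $U$ to smooth affine $k$-curves $C_1,C_2$ such that
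$$\operatorname{dlog}H'\subset H^1(C_1)+H^1(C_2)\quad\text{in }H^1(U).$$
We may assume that the points at infinity of the $C_i$ are rational. Project onto the generalized eigenspace of $F$ on which $\operatorname{dlog}$ takes its values. By 1.1.3(b), (c) and (d),
$$H'\subset\mathcal O(C_1)^\times\otimes K+\mathcal O(C_2)^\times\otimes K\quad\text{in }\mathcal O(U)^\times\otimes K.\tag{2.3.1.1}$$

*(c) Contradiction.* Inside $\bar k(U)$, let $k_i=\bar k(C_i)$, and let $k_P$ be the function field of the pencil of lines through $P$. The fields $k_P$ are pairwise algebraically independent over $\bar k$. So we can choose $P$ such that $k_P$ is algebraically independent from each of $k_1$ and $k_2$.

We have $\dim(H_P\cap H')\ge3$. Both $H_P$ and the right side of (2.3.1.1) are defined over $\mathbb Q$. Hence there are $u,u'\in k_P^\times\cap k_1^\times k_2^\times$ which are multiplicatively independent modulo constants. Write
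$$(u,u')=\gamma_1\gamma_2,\qquad\gamma_i\in\mathbb G_m^2(k_i).$$
The element $u$ is algebraic over neither $k_1$ nor $k_2$. Therefore both $\gamma_i$ are nonconstant, and $k_1,k_2$ are algebraically independent.

Let $\Gamma,\Gamma_1,\Gamma_2\subset\mathbb G_m^2$ be the closed irreducible curves with generic points $(u,u'),\gamma_1,\gamma_2$. Then $\Gamma_1\Gamma_2\subset\Gamma$, so $\Gamma_1\gamma=\Gamma$ for every $\gamma\in\Gamma_2(\bar k)$. Thus $\Gamma$ has infinite stabilizer, and is a coset of a one-dimensional subtorus. This contradicts the independence of $u$ and $u'$. ∎

**Corollary 2.3.2.** *Under the hypotheses of 2.3.1, there is no functor $a$ from unipotent overconvergent isocrystals on $Y$ to connections on the generic fibre of $\mathbf U$ such that $a(-)^\dagger$ is isomorphic to the inverse image functor.* ∎

## 3. Overconvergent $F$-isocrystals of rank two

### 3.1 Very general extensions

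**Notations 3.1.1.** In 3.1 and 3.2 we fix the following data:

- a cyclic group $G$ and a faithful character $\chi:G\to K^\times$;
- a smooth projective geometrically connected curve $C$ over $k$ with an action of $G$;
- a nonzero eigenvector $a$ of $F$ in the $\chi$-eigenspace $H^1(C)_\chi$;
- a smooth affine variety $U$ of dimension $d\ge2$, and a geometrically connected étale $G$-cover $U'\to U$;
- a dominant equivariant morphism $(\rho_1,\dots,\rho_d):U'\to C^d$.

Let $L$ be the $\chi$-part of the direct image of $\mathbf 1$ by $U'\to U$. It is an overconvergent $F$-isocrystal of rank one, trivial on $U'$, with $H^1(U,L)=H^1(U')_\chi$.

For $c\in K^d$, put $\xi_c=\sum c_i\,\rho_i^*a$, and let
$$0\to L\to E_c\to\mathbf 1\to0$$
be the extension of class $\xi_c$. Frobenius multiplies $\xi_c$ by a nonzero scalar, so $E_c$ has a Frobenius structure.

We say that a property holds for *very general* $c$ if it holds outside a countable union of proper linear subspaces of $K^d$. Such $c$ exist, because $K$ is uncountable. Recall also that $K$ has only countably many finite extensions in $\overline K$.

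**3.1.2.** Let $N$ be an extension of $\mathbf 1$ by $\mathbf 1$ with class $\xi$. If $\xi=0$, then $\operatorname{ad}N$ is trivial. If $\xi\neq0$, the Tannaka group of $N$ is $\mathbb G_a$, which acts on $\operatorname{ad}N$ with a single Jordan block. Then $\operatorname{ad}N$ is indecomposable, and its unique subobject of rank two is isomorphic to $N$. In both cases $\operatorname{ad}N$ determines the subspace $K\xi$.

**Lemma 3.1.3.** *For very general $c$ the following holds. Let $T$ be a smooth affine geometrically connected variety over a finite extension of $k$, and $T\to U'$ a morphism whose composite with $U'\to C^d$ is nonconstant. Then $\xi_c|_T\ne0$.*

*Proof.* There are only countably many such morphisms. For each of them some $\rho_i|_T$ is dominant. By 1.1.3(a), the linear map $c\mapsto\xi_c|_T$ is then nonzero. ∎

**Lemma 3.1.4.** *Let $N$ be a connection on a smooth $\overline K$-variety $S$. For very general $c$, there do not exist, over any finite extension of $K$, a model $\mathbf T$, a dominant morphism $T\to U'$ and a morphism $\phi:\mathbf T_K\to S$ such that $(\phi^*N)^\dagger\simeq\operatorname{ad}E_c|_T$.*

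*Proof.* Descend $S$ and $N$ to a finite extension of $K$. By covering $S$ and shrinking $\mathbf T$, we may assume that $S$ is affine with étale coordinates $t$, and that $N$ is free.

There are countably many choices for the extension of $K$ and for $T\to U'$, so we may fix them. This fixes the weak completion $B$ of $\mathcal O(\mathbf T)$ up to isomorphism.

The map $c\mapsto\xi_c|_T$ is injective, by 1.1.3(a) and the Künneth formula. By 3.1.2, a given connection over $B_K$ is isomorphic to $\operatorname{ad}E_c|_T$ for at most one line of values of $c$. As $d\geq 2$, it suffices to show that the connections $\phi^*N$, for $\phi\in S(B_K)$, fall into countably many isomorphism classes.

The algebra $B_K$ is a countable inductive limit of affinoid algebras $B_n$. Each $S(B_n)$ is a separable metric space. So it is enough to show that the class of $\phi^*N$ is locally constant on $S(B_n)$.

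Let $G_\nu$ be the matrix of $\partial_t^\nu/\nu!$ on $N$. For fixed $\phi\in S(B_n)$, the norms of the $\phi(G_\nu)$ grow at most exponentially in $|\nu|$. The same holds for the Taylor coefficients of any function on $S$. For $\phi'$ close to $\phi$, Taylor's formula expresses $\phi'$ in terms of $\phi$ and $\phi'(t)-\phi(t)$, because $t$ is étale. The series
$$\sum_\nu\phi(G_\nu)\,(\phi'(t)-\phi(t))^\nu$$
then converges to a horizontal isomorphism $\phi'^*N\simeq\phi^*N$. ∎

### 3.2 Their algebraizations

We use the following form of [LPT, Theorem E], which builds on the work of Corlette and Simpson.

**Theorem 3.2.1** (Loray–Pereira–Touzet). *Let $M$ be a connection of rank two on a smooth connected complex variety. Up to a twist by a connection of rank one and restriction to a dense open subset, one of the following holds.*

1. *On a generically finite cover, and up to a twist there, $M$ is a sum of two connections of rank one or an extension of $\mathbf 1$ by $\mathbf 1$.*
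2. *$M$ is the inverse image of a connection on a curve.*
3. *$M$ has regular singularities, and its projective monodromy is the inverse image of a tautological representation of a polydisc Shimura modular orbifold.*

The orbifolds in (3) are attached to number fields and hermitian lattices, so there are countably many of them. Each has finitely many tautological representations, and a finite étale cover which is a smooth variety. By the Riemann–Hilbert correspondence, there is therefore a countable family of pairs $(S,N)$ with the following property: in case (3), $\operatorname{ad}M$ becomes an inverse image of one of the $N$ on a generically finite cover.

**Notations 3.2.2.** Let $Z\to X$ be a connected cyclic étale cover of smooth complex varieties, and $\overline Z$ a smooth projective equivariant compactification of $Z$. The eigenspaces of the faithful characters of the Galois group span a rational mixed Hodge substructure $H^1(Z)_{\rm f}$ of $H^1(Z,\mathbb Q)$.

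Its part of weight one is $H^1(J,\mathbb Q)$, for a quotient $J$ of the Albanese variety of $\overline Z$. We write $\delta(Z/X)$ for the dimension of the image of $Z$ in $J$.

**Proposition 3.2.3.** *For very general $c$ the following holds. Let $\mathbf U_1$ be a model, over a finite extension of $\mathcal V$, of a dense open subset of $U$, and let $M$ be an algebraization of $E_c$ on $\mathbf U_1$. Then, on a dense open subset $X$ of $\mathbf U_{1,\overline K}$:*

1. *a twist $M'$ of $M$ by a connection of rank one is an extension of $\mathbf 1$ by a connection $\widetilde L$ of finite order;*
2. *the cyclic cover $Z\to X$ defined by $\widetilde L$ satisfies $\delta(Z/X)=d$.*

*Proof.* Choose $c$ satisfying 3.1.3, and satisfying 3.1.4 for the countable family of pairs $(S,N)$ above.

Lifting an equation of the cover gives a model $\mathbf U'$ of a dense open subset of $U'$, étale over $\mathbf U_1$. Shrink it so that its special fibre is quasi-finite over $C^d$.

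Let $\mathbf T\to\mathbf U'$ be a quasi-finite morphism of models, with $\mathbf T$ of positive relative dimension. Then $(\operatorname{ad}M|_{\mathbf T})^\dagger$ is the inverse image of $\operatorname{ad}E_c$, which is indecomposable by 3.1.2 and 3.1.3. With 1.2.2 this gives:

$(*)$ *If $T\to\mathbf U'_{\overline K}$ is as in 1.2.2 and $\dim T>0$, then $\operatorname{ad}M$ is indecomposable over the function field of $T$.*

This remains true after any shrinking of $\mathbf U'$.

*Proof of (1).* Apply 3.2.1. Case (3) is excluded by 1.2.2 and 3.1.4.

In case (2), shrink $\mathbf U'$ so that $\operatorname{ad}M$ is an inverse image by a morphism from $\mathbf U'_{\overline K}$ to a curve. Then $\operatorname{ad}M$ is trivial on the fibre through an integral point. This fibre has positive dimension, which contradicts $(*)$.

In case (1), property $(*)$ excludes a direct sum. So $M$ is projectively a nonsplit unipotent connection on every sufficiently large cover. The image of its differential Galois group in $\mathrm{PGL}_2$ therefore has identity component $\mathbb G_a$. This image lies in the normalizer $\mathbb G_a\rtimes\mathbb G_m$ and has finite image in $\mathbb G_m$. This proves (1).

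*Proof of (2).* On $Z$, the connection $M'$ is an extension of $\mathbf 1$ by $\mathbf 1$, with class $\tilde\xi\in H^1(Z)_{\rm f}\otimes\mathbb C$. Suppose that $\delta(Z/X)<d$.

Apply 1.2.2 to a component of the fibre product of $Z$ and $\mathbf U'_{\overline K}$ over $\mathbf U_{1,\overline K}$. We obtain a model $\mathbf T$, quasi-finite over $\mathbf U'$, whose generic fibre maps to $Z$. Through an integral point of $\mathbf T$ there passes a curve which is contracted in $J$. Apply 1.2.2 to this curve, and let $\boldsymbol\Gamma$ be the resulting model.

The weight one part of $H^1(Z)_{\rm f}$ restricts to zero on $\boldsymbol\Gamma_{\mathbb C}$. Hence the image of $H^1(Z)_{\rm f}$ in $H^1(\boldsymbol\Gamma_{\mathbb C},\mathbb Q)$ is pure of type $(1,1)$. By Abel's theorem, its complexification is spanned by logarithmic derivatives of units.

Thus $\tilde\xi$ restricts to a linear combination of classes $\operatorname{dlog}u_j$. After extending scalars, multiplying the $u_j$ by constants and shrinking, the $u_j$ are units on $\boldsymbol\Gamma$. So the image $\xi'$ of $\tilde\xi$ in $H^1(\Gamma)$ satisfies $F\xi'=q\xi'$.

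On the other hand $\operatorname{ad}M'=\operatorname{ad}M$. By 3.1.2 and 3.1.3, $\xi'$ is a nonzero multiple of the nonzero class $\xi_c|_\Gamma$. This class is an eigenvector of $F$ whose eigenvalue has absolute value $q^{1/2}$, a contradiction. ∎

### 3.3 Cyclic covers of rational varieties in characteristic zero

**Lemma 3.3.1.** *Let $n$ be an integer whose Euler function satisfies $\varphi(n)\ge2\cdot10^8$. Let $\Phi\subset(\mathbb Z/n)^\times$ have at least $\varphi(n)/2$ elements. Then there are $r$ distinct elements of $\Phi$ with sum zero, for some $r$ with $1\le r\le1200$.*

*Proof.* We use a power sum argument in the style of Turán. For $x\in\mathbb Z/n$, put
$$z(x)=|\Phi|^{-1}\sum_{b\in\Phi}e^{2\pi i\,bx/n}.$$
The sum $\sum_x|z(x)|^4$ equals $n|\Phi|^{-4}$ times the number of solutions of $b_1+b_2=b_3+b_4$ in $\Phi$. Bound this number by the number of solutions in $(\mathbb Z/n)^\times$, and evaluate the resulting Ramanujan sums. This gives
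$$\sum_x|z(x)|^4\le16\prod_{\substack{\ell\mid n\\ \ell\text{ prime}}}\Big(1+\frac1{(\ell-1)^3}\Big)\le48 .$$

Let $Q(w)=\sum_{j=1}^{200}(1-\frac j{201})w^j$, so that $Q(1)=100$. On the unit circle, $\operatorname{Re}(1+2Q)$ is a Fejér kernel, hence nonnegative. Harnack's inequality then gives $\operatorname{Re}Q(w)\ge-|w|$ for $|w|\le1$. Therefore
$$\sum_x\operatorname{Re}Q(z(x)^6)\ge100-48 .$$

Draw $b_1,b_2,\dots$ independently and uniformly from $\Phi$. Then $\sum_xz(x)^r=n\cdot\mathrm{Prob}(b_1+\dots+b_r=0)$. Hence for some $r=6j$ with $1\le j\le200$, this probability is at least $1/(2n)$.

Since $r-2\ge4$, the sum $b_3+\dots+b_r$ takes any given value with probability at most $48/n$. So the probability that $b_1+\dots+b_r=0$ and that two of the $b_i$ coincide is at most
$$\binom{1200}2\frac{48}{n|\Phi|}<\frac1{2n}.$$
Some solution therefore has distinct entries. ∎

**Proposition 3.3.2.** *There is an absolute constant $d_0$ such that $\delta(Z/X)<d_0$ for every connected cyclic étale cover $Z\to X$ of a smooth rational complex variety.*

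*Proof.* Let $n$ be the degree of the cover and $\psi$ a faithful character of its Galois group. For $b\in(\mathbb Z/n)^\times$, let $\Omega_b$ be the $\psi^b$-eigenspace of $H^0(\overline Z,\Omega^1)$. Then $\delta=\delta(Z/X)$ is the dimension of the span of all the $\Omega_b$ over $\mathbb C(Z)$.

An invariant holomorphic form on $\overline Z$ descends to a rational form on projective space. A local computation in a cover $t=s^e$ shows that this form has no pole along any divisor. So *every invariant holomorphic form of positive degree on $\overline Z$ vanishes.*

In particular the exterior product of any $n$ elements of $\Omega_b$ is zero, so $\delta<n^2$. Only finitely many $n$ fail the hypothesis of 3.3.1. It therefore suffices to prove that $\delta<2400$ when this hypothesis holds. Suppose instead that $\delta\ge2400$.

*(a) Choice of characters.* Let $H^1(J_b)\subset H^1(J)$ be the smallest rational Hodge substructure whose complexification contains $\Omega_b$. Let $\delta_b$ be the dimension of the image of $Z$ in $J_b$.

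The complexification of $H^1(J_b)+H^1(J_{-b})$ contains $\Omega_b\oplus\overline{\Omega_{-b}}$, which is the whole $\psi^b$-eigenspace of $H^1(\overline Z,\mathbb C)$. Being defined over $\mathbb Q$, this sum equals $H^1(J)$. Hence $\delta_b+\delta_{-b}\ge\delta$.

So $\Phi=\{b:\delta_b\ge1200\}$ contains at least half of the units. Let $b_1,\dots,b_r\in\Phi$ be given by 3.3.1.

*(b) Choice of forms.* We find $w_i\in\Omega_{b_i}$ with $w_1\wedge\dots\wedge w_r\ne0$, by a variant of the generalized Castelnuovo–de Franchis argument [Cat]. Suppose that $w_1\wedge\dots\wedge w_j\neq0$ with $j<r$, and that no element of $\Omega_b$ extends this sequence, where $b=b_{j+1}$.

Every $w\in\Omega_b$ is then of the form $\sum_{i\le j}g_{i,w}w_i$, with rational functions $g_{i,w}$ which are eigenvectors of the Galois group. The forms are closed, so $\sum_idg_{i,w}\wedge w_i=0$. By Cartan's lemma, each $dg_{i,w}$ lies in the span of $w_1,\dots,w_j$. Hence the $g_{i,w}$ generate a Galois-stable field of transcendence degree at most $j$.

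The algebraic closure of this field in $\mathbb C(Z)$ defines an equivariant fibration with connected fibres, on a blow-up of $\overline Z$. Let $T$ be a general fibre. The kernel $\mathcal N$ of $H^1(\overline Z)\to H^1(T)$ is a rational Hodge substructure. It does not depend on $T$, and so it is Galois-stable.

The functions $g_{i,w}$ are constant on $T$, so $w-\sum_ig_{i,w}(T)\,w_i\in\mathcal N_{\mathbb C}$. Since $b$ differs from $b_1,\dots,b_j$, projecting onto the $\psi^b$-eigenspace gives $w\in\mathcal N_{\mathbb C}$.

Thus $H^1(J_b)\subset\mathcal N$, and $T$ is contracted in $J_b$. This gives $\delta_b\le j<1200$, contrary to $b\in\Phi$. So the sequence can always be extended.

The resulting form $w_1\wedge\dots\wedge w_r$ is nonzero, and it is invariant because $\sum b_i=0$. This is a contradiction. ∎

We have not tried to optimize $d_0$, and the value given by this proof is very large.

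### 3.4 Case of affine space

Put $m=2$ if $p$ is odd and $m=3$ if $p=2$, and assume $\mu_m\subset k$. Let $C$ be the smooth projective curve $y^m=z^p-z$. It has genus $(m-1)(p-1)/2>0$. The group $\mu_m$ acts on $y$, freely on the open subset $C^\circ$ where $y\ne0,\infty$.

**Proposition 3.4.1.** *For every $d\ge1$, the diagonal quotient $W=(C^\circ)^d/\mu_m$ is dominated by $\mathbb A^d$ over a finite extension of $k$.*

*Proof.* Let $\kappa$ be the perfect closure of $k(e_1,\dots,e_d)$. Consider the subgroup of $\mathbb G_{a,\kappa}^{d+1}$ defined by
$$z_i^p-z_i=e_i^m\,t\qquad(1\le i\le d).$$
It is an étale cover of the $t$-line, with group $\mathbb F_p^d$. For nonzero $\lambda\in\mathbb F_p^d$, the function $(\sum\lambda_ie_i^m)\,t$ has a simple pole at infinity. It is therefore not of the form $h^p-h$, and the cover is geometrically connected.

A smooth connected unipotent group of dimension one over a perfect field is isomorphic to $\mathbb G_a$. So the field $k(e,t,z)$, of transcendence degree $d+1$, embeds in a rational field $k(e_1^{1/p^N},\dots,e_d^{1/p^N},x)$.

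Put $y_i=e_it^{1/m}$. The point $(y_i,z_i)_i$ of $(C^\circ)^d$ has an image in $W$ which is defined over $k(e,t,z)$. The $z_i$ are algebraically independent, because the $e_i$ are algebraic over $k(t,z)$. We thus obtain a dominant rational map from $\mathbb A^{d+1}$ to $W$. Its restriction to a general hyperplane is still dominant. ∎

**Theorem 3.4.2.** *Let $d\ge d_0$. After extending scalars, there are a dense open subset $U\subset\mathbb A^d_k$ and an overconvergent $F$-isocrystal $E$ of rank two on $U$ with the following property.*

*Let $\mathbf U_1$ be a model of a dense open subset of $U$, over a finite extension of $\mathcal V$, whose generic fibre is geometrically rational. Then $E$ has no algebraization on $\mathbf U_1$. In particular this applies to the open subschemes of affine space.*

*Proof.* Take $G=\mu_m$ and $C$ as above. Since $C/G=\mathbb P^1$ and $m$ is prime, every character occurring in $H^1(C)$ is faithful. After extending scalars, we can choose $\chi$ and $a$ as in 3.1.1.

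Let $U\subset\mathbb A^d_k$ be an affine open subset on which the map of 3.4.1 is defined. Let $U'$ be the inverse image of the cover $(C^\circ)^d\to W$. It is geometrically connected, since otherwise a rational variety would dominate $C^d$.

We are in the situation of 3.1.1. Take $E=E_c$ with $c$ very general. By 3.2.3, an algebraization would give a cyclic cover of a rational complex variety with $\delta=d$. This contradicts 3.3.2. ∎

**Theorem 3.4.3.** *Let $p$ be odd. After extending scalars, there is an overconvergent $F$-isocrystal of rank two on $\mathbb A^2_k$ which has no algebraization on the affine plane over any finite extension of $\mathcal V$.*

*Proof.* Let $G=\mathbb F_p$ act on $C:y^2=z^p-z$ by translation of $z$. The quotient is again $\mathbb P^1$, so we can choose $\chi$ and $a$ as in 3.1.1.

On $U=\mathbb A^2_k$, with coordinates $u,w$, put
$$v=u^{p-1}w^p-w,\qquad y_1=\frac{u+v}2,\qquad y_2=\frac{u-v}2 .$$
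Then $y_1^2-y_2^2=(uw)^p-uw$. Let $U'$ be the cover $z^p-z=y_1^2$. The maps
$$\rho_1=(y_1,z),\qquad\rho_2=(y_2,z-uw)$$
define a dominant equivariant morphism $U'\to C^2$. As above, $U'$ is geometrically connected.

Take $c$ very general, and suppose that $E_c$ has an algebraization $M$ on the affine plane. Subconnections extend from a dense open subset. So the connection $\widetilde L$ of 3.2.3, which is the ratio of a subconnection of $M$ and the corresponding quotient, is defined on all of $\mathbb A^2_{\mathbb C}$. Having finite order, it is trivial.

Then $Z$ is open in $\mathbb A^2_{\mathbb C}$ and $\delta(Z/X)=0$. This contradicts 3.2.3(2). ∎

**Remark 3.4.4.** Some hypothesis on the lifting is needed in 3.4.2. The curve $C$ lifts with its action of $\mu_m$, and $E_c$ is algebraic on any model of $U$ on which the map to $W$ lifts. By contrast, the obstruction of 2.3.1 holds on every lifting.
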